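\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\sgn}{sgn}

\title{Cramer's Rule and the $G$-Graded Posner Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a $G$-semiprime PI algebra over any field, where $G$ is a torsion
group or the grading has finite support. Using Capelli polynomials and Cramer's
rule, we give a short proof that every non-zero graded ideal of $A$ contains a
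non-zero central element of degree $e$. If the central elements of degree $e$
form a field, then $A$ is $G$-simple and its homogeneous components have bounded
dimension over that field.

Karasik stated such a theorem in characteristic zero for all residually finite
groups. We show that it is false in that generality, and we determine, for every
group, exactly which algebras satisfy it.
\end{abstract}

\section{Introduction}

An associative algebra $A$ over a field $\F$ is called PI if some non-zero
polynomial in non-commuting variables vanishes identically on it. Commutative
algebras and finite dimensional algebras are the basic examples, and in the
absence of nilpotent ideals a PI algebra is never far from a matrix algebra. For
prime algebras this is Posner's theorem \cite{Posner}. For semiprime algebras it
takes the following form, due to Rowen \cite{Rowen}.

\begin{thm}
In a semiprime PI algebra every non-zero ideal contains a non-zero central
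element. If the center is a field, the algebra is simple and finite dimensional
over it.
\end{thm}

The usual proof rests on the central polynomials of Formanek \cite{Formanek} and
Razmyslov \cite{Razmyslov}.

Now let $A=\bigoplus_{g\in G}A_g$ be graded by a group $G$, and write $C_e$ for
the set of central elements of $A$ lying in $A_e$. The main theorem of Karasik
\cite[Theorem 1.3]{Karasik} makes three assertions about a $G$-semiprime PI
algebra $A$, when $G$ is residually finite and $\F$ has characteristic zero:
\begin{itemize}
\item[(A)] every non-zero graded ideal of $A$ meets $C_e$ non-trivially;
\item[(B)] if $C_e$ is a field, then $A$ is $G$-simple;
\item[(C)] if $C_e$ is a field, then $A$ is finite dimensional over $C_e$.
\end{itemize}
Our aim is a simpler proof. The statement has to be corrected first, because
\textbf{all three assertions can fail when $G$ is infinite}.

\begin{example}\label{ex:poly}
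Let $g\in G$ have infinite order; for instance, take the residually finite group
$G=\mathbb{Z}$. Grade $A=\F[t]$ by $\deg t=g$. This is a commutative domain with
$C_e=\F$, and the graded ideal $tA$ meets $C_e$ trivially. So (A), (B) and (C)
are all false. (This algebra appears in \cite[Remark 4.6]{Karasik} for another
purpose.)
\end{example}

\begin{example}\label{ex:group}
Let $\Lambda$ be a direct sum of infinitely many groups of order $3$, and let
$G=\Lambda\rtimes\langle s\rangle$, where $s$ has order $2$ and acts by
inversion. Then $G$ is a residually finite torsion group. The group algebra
$A=\F G$ is $G$-simple, and it is PI because it embeds in $M_2(\F\Lambda)$. Here
$C_e=\F$, so (C) is false.

This algebra is not even finitely generated as a module over its whole center
$Z$. Indeed, $\Lambda s$ is a single infinite conjugacy class, so $Z$ consists
of the elements of $\F\Lambda$ fixed by inversion. Finite generation would give
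$\F\Lambda=Z\cdot\F H$ for a finite subgroup $H$ of $\Lambda$. Inversion would
then be trivial on $\F[\Lambda/H]$, which it is not.
\end{example}

Call the set $\{g\in G: A_g\neq0\}$ the \emph{support} of $A$. We prove:

\begin{thm}[$G$-graded Posner theorem]\label{thm:main}
Let $A$ be a $G$-semiprime algebra over any field, satisfying an ordinary
polynomial identity of degree $d$. Assume that $G$ is a torsion group or that
the support of $A$ is finite.
\begin{enumerate}
\item Every non-zero graded ideal of $A$ contains a non-zero element of $C_e$.
\item If $C_e$ is a field, then $A$ is a unital $G$-simple algebra and
$\dim_{C_e}A_g\le d^2/4$ for all $g\in G$. In particular, $A$ is finite
dimensional over $C_e$ if its support is finite.
\end{enumerate}
\end{thm}

Thus (A), (B) and (C) hold for finite groups, in every characteristic. By
Example~\ref{ex:poly}, the torsion groups are exactly the groups for which (A)
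and (B) always hold. One more lemma shows that, for the other groups, the
obstruction in that example is the only one.

\begin{thm}\label{thm:general}
Let $G$ be any group, and let $A$ be a $G$-semiprime algebra over any field,
satisfying an ordinary polynomial identity of degree $d$. If $I_e\neq0$ for
every non-zero graded ideal $I$, then both conclusions of
Theorem~\ref{thm:main} hold.
\end{thm}

The hypothesis of Theorem~\ref{thm:general} is clearly necessary for (A). When
$C_e$ is a field it is also necessary for (B), and finite support is necessary
for (C). So the two theorems prove each of Karasik's assertions for every
algebra for which it is true.

\begin{rem}
Balaba \cite{Balaba} stated a graded Posner theorem for $G$-prime algebras and
arbitrary groups. According to \cite[Remark 1.4]{Karasik}, that argument covers
only finite abelian groups. One difficulty is that, for non-abelian $G$, a
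homogeneous substitution in a central polynomial need not have a homogeneous
value. For finite groups Karasik overcomes this by proving graded density,
Wedderburn and Kaplansky theorems, and then studying central polynomials on
twisted group algebras. He also uses the PI exponent and the results of Cohen
and Montgomery \cite{CM}. By a different route, Eryashkin \cite{Eryashkin}
showed that the equivariant Martindale quotient ring of an $H$-prime PI algebra
is $H$-simple and finite dimensional over its central invariants, for any finite
dimensional Hopf algebra $H$ (see \cite[Theorem 6.4]{Skryabin}). This includes
gradings by finite groups.

Our proof needs only linear algebra and the ungraded Posner theorem for prime
algebras. It uses no graded structure theory, no graded quotient rings and no
previously known central polynomial. We alternate only variables of one and the
same degree, so the difficulty with non-abelian groups does not arise. The
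central element is then given by a single formula, \eqref{eq:z} below.
\end{rem}

\begin{rem}
Several ingredients are classical. The use of alternating polynomials to express
linear dependence goes back to Razmyslov \cite{Razmyslov} and Amitsur
\cite{Amitsur75}. Passing to the quotients of largest dimension is Rowen's
device \cite{Rowen}. Bre\v{s}ar's short proof for ungraded prime rings
\cite{Bresar} obtains central elements from the fact that every linear operator
on a finite dimensional central simple algebra is a sum of two-sided
multiplications. We use the same fact in Lemma~\ref{lem:capelli}. What we add is
the combination of \eqref{eq:z} with Lemma~\ref{lem:one}, and the extension to
arbitrary groups.
\end{rem}

Sections \ref{sec:rep} and \ref{sec:cap} contain the tools.
Theorem~\ref{thm:main} follows from them in Section~\ref{sec:torsion}, and
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. The last
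section gives the version for central localizations of $G$-prime algebras.

\section{Matrix representations of $G$-graded algebras}\label{sec:rep}

From now on $\F$ is \textbf{any} field, $G$ is \textbf{any} group, and $A$ is a
$G$-graded $\F$-algebra satisfying an ordinary identity of degree $d$. We do not
assume that $A$ is unital. We write $A^\sharp=A\oplus\F1$ for the algebra with
an identity adjoined in degree $e$, and $(a)$ for the ideal generated by $a$.

We call $A$ \emph{$G$-semiprime} if no non-zero graded ideal has square zero.
This holds whenever the $G$-prime ideals of $A$ intersect in zero, which is the
definition used in \cite{Karasik}. We call $A$ \emph{$G$-simple} if $A^2\ne0$
and its only graded ideals are $0$ and $A$.

\begin{defn}
A \emph{representation} of $A$ is an $\F$-algebra homomorphism
$\pi:A\to M_n(\K)$, where $n\geq1$ and $\K$ is an extension field of $\F$, such
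that $\pi(A)$ spans $M_n(\K)$ over $\K$. It need not respect the grading in any
way. We extend it to $A^\sharp$ by $\pi(1)=1$.
\end{defn}

Both $n$ and $\K$ depend on $\pi$. We write $\K\pi(X)$ for the span of $\pi(X)$
over the field belonging to $\pi$. If $I$ is an ideal and $\pi(I)\neq0$, then
$\K\pi(I)$ is a non-zero ideal of $M_n(\K)$, so $\K\pi(I)=M_n(\K)$. The algebra
$M_n(\K)$ inherits the multilinear identities of $A$ and has none of degree less
than $2n$. Hence $n^2\le d^2/4$.

The one result from the structure theory of PI algebras that we quote is the
following.

\begin{thm}[Posner \cite{Posner}; see also {\cite[Theorem 4.1(a)]{Bresar}}]
A non-zero prime PI algebra embeds in a finite dimensional central simple
algebra over an extension field of $\F$, and spans it over that field.
\end{thm}

Extending scalars to a splitting field, we see that every prime ideal $P\neq A$
is the kernel of a representation. The next lemma is the usual construction of
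prime ideals.

\begin{lem}\label{lem:sep}
If $a_0,a_1,\dots\in A$ are non-zero and $a_{i+1}\in(a_i)^2$ for all $i$, then
some representation kills none of the $a_i$. Consequently, if $A$ is
$G$-semiprime, a homogeneous element killed by all representations is zero.
\end{lem}

\begin{proof}
By Zorn's lemma there is an ideal $P$ maximal among those containing no $a_i$.
Any larger ideal contains $a_i$ for all large $i$, and hence so does the product
of two larger ideals. Thus $P$ is prime, and it is the kernel of a
representation.

If $A$ is $G$-semiprime and $a_i\ne0$ is homogeneous, then $(a_i)^2$ is a
non-zero graded ideal and contains a homogeneous $a_{i+1}\neq0$. So every
non-zero homogeneous element begins such a sequence.
\end{proof}

The assumption on the group or the support enters only through the following
lemma. Its proof ends with the familiar observation that a matrix algebra is not
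spanned by nilpotent elements (compare \cite{Wedderburn}).

\begin{lem}\label{lem:one}
Let $W_g$, $g\in G$, be subspaces of $M_n(\K)$ with $W_gW_h\subseteq W_{gh}$ and
$\sum_gW_g=M_n(\K)$. The sum need not be direct. Suppose that
\begin{itemize}
\item[$(*)$] if $x\in W_g$ is not nilpotent, then $xy$ is not nilpotent for some
$y\in W_{g^{-1}}$.
\end{itemize}
Then $1\in W_e$. Condition $(*)$ holds if $G$ is a torsion group, or if only
finitely many $W_g$ are non-zero.
\end{lem}

\begin{proof}
Let $p\in W_e$ be an idempotent of maximal rank, possibly $0$, and put $q=1-p$.
Then $qW_gq\subseteq W_g$ for all $g$. Suppose that some $x\in qW_gq$ is not
nilpotent, and take $y$ as in $(*)$. The matrix $u=xyq\in qW_eq$ is not
nilpotent, because $u^kxy=(xy)^{k+1}$. Hence some polynomial in $u$ without
constant term is a non-zero idempotent $p'\in qW_eq$. Then $p+p'\in W_e$ is an
idempotent of larger rank than $p$, a contradiction.

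Therefore $qM_n(\K)q$ is spanned by nilpotent matrices, and the trace vanishes
on it. If $q\ne0$, it contains an idempotent of rank one, whose trace is $1$. So
$q=0$ and $1=p\in W_e$.

For the last statement, let $x\in W_g$ be non-nilpotent. Then $W_{g^k}\neq0$ for
all $k\ge1$, so in both cases $g^r=e$ for some $r\geq2$. Take $y=x^{r-1}$.
\end{proof}

\section{$G$-graded Capelli polynomials}\label{sec:cap}

For $x=(x_1,\dots,x_m)$ and $y=(y_0,\dots,y_m)$, the Capelli polynomial is
\[
c_m(x;y)=\sum_{\sigma\in S_m}\sgn(\sigma)\,
y_0x_{\sigma(1)}y_1x_{\sigma(2)}\cdots y_{m-1}x_{\sigma(m)}y_m .
\]
It is multilinear, and alternating in the $x_i$. If all the $x_i$ have the same
degree $g$ and $y_i$ has degree $h_i$, then every monomial has degree
$h_0gh_1\cdots gh_m$, whatever the group is.

\begin{defn}
Let $I$ be a graded ideal of $A$ and let $g\in G$. A \emph{Capelli map of type
$(I,g)$} is a finite sum $\varphi$ of maps $x\mapsto c_m(x;y)$, in each of which
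$y_i\in I_{h_i}$ and $h_0gh_1\cdots gh_m=e$. It sends $m$-tuples from
$A^\sharp_g$ into $I_e$.

For an $m$-tuple $b$ from $A_g^\sharp$, let $J(b,I)$ be the span of the elements
$c_m(b;y)$ with $y_0,\dots,y_m\in I$.
\end{defn}

By a \emph{determinant} on an $m$-dimensional space $V$ we mean a non-zero
alternating $m$-linear form $\Delta$. Cramer's rule says that, for all
$u,v_1,\dots,v_m\in V$,
\begin{equation}\label{eq:cramer}
\sum_{i=1}^m\Delta(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_m)\,v_i
=\Delta(v_1,\dots,v_m)\,u .
\end{equation}

\begin{lem}\label{lem:capelli}
Let $J=J(b,I)$ be as above, and let $\pi$ be a representation.
\begin{enumerate}
\item[(a)] $J$ is a graded ideal contained in $I$. Each element of $J_e$ equals
$\varphi(b)$ for some Capelli map $\varphi$ of type $(I,g)$.
\item[(b)] $\pi(J)\neq0$ if and only if $\pi(I)\neq0$ and
$\pi(b_1),\dots,\pi(b_m)$ are linearly independent over $\K$.
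\item[(c)] Let $\varphi$ be a Capelli map of type $(I,g)$ and put
$V=\K\pi(A^\sharp_g)$. If $\dim V<m$, then $\pi(\varphi(x))=0$ for all
$m$-tuples $x$ from $A_g^\sharp$. If $\dim V=m$ and $\Delta$ is a determinant on
$V$, then there is $v\in\K\pi(I_e)$ such that
$\pi(\varphi(x))=\Delta(\pi(x))\,v$ for all such $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The factors $y_0$ and $y_m$ absorb multiplication by $A$, so $J$ is an
ideal. It is spanned by the $c_m(b;y)$ with homogeneous $y_i$. These elements
are homogeneous, of the degree computed above.

(b) The conditions are clearly necessary. Suppose they hold, and choose linear
operators $T_i$ on $M_n(\K)$ with $T_i(\pi(b_j))=\delta_{ij}\cdot1$. Then
\[
1=\sum_{\sigma\in S_m}\sgn(\sigma)\,
T_1(\pi(b_{\sigma(1)}))\cdots T_m(\pi(b_{\sigma(m)})).
\]
Every linear operator on $M_n(\K)$ is a sum of operators $X\mapsto YXY'$, as one
sees from matrix units. So the right-hand side is a sum of terms $c_m(\pi(b);y)$
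with $y_i\in M_n(\K)=\K\pi(I)$. It therefore lies in $\K\pi(J)$.

(c) Applying $\pi$ to the coefficients $y_i$ of $\varphi$ gives an alternating
$\K$-multilinear map $V^m\to\K\pi(I_e)$. Such a map is zero if $\dim V<m$, and
is $\Delta$ times a fixed vector if $\dim V=m$.
\end{proof}

\subsection{Central elements of degree $e$}

\begin{prop}\label{prop:central}
Let $A$ be $G$-semiprime, and suppose that
\begin{itemize}
\item[$(**)$] for each non-zero graded ideal $J$ there is a representation $\pi$
with $1\in\K\pi(J_e)$.
\end{itemize}
Then every non-zero graded ideal $I$ contains a non-zero element of $C_e$.
\end{prop}

\begin{proof}
For a representation $\rho$ put $V_\rho=\K\rho(A^\sharp_e)$. This is an algebra
containing $1$, of dimension at most $d^2/4$. By Lemma~\ref{lem:sep} there are
representations with $\rho(I)\neq0$. Among them choose one for which
$m=\dim V_\rho$ is largest, and choose an $m$-tuple $b$ from $A_e^\sharp$ that it
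maps to a basis of $V_\rho$.

By Lemma~\ref{lem:capelli}(b), the ideal $J=J(b,I)$ is non-zero. Take $\pi$ with
$1\in\K\pi(J_e)$. The same lemma and the maximality of $m$ give $\pi(I)\ne0$ and
$\dim V_\pi=m$. Now $\K\pi(J_e)$ is an ideal of $V_\pi$ containing $1$, so it
equals $V_\pi$. Hence there are $w_1,\dots,w_m\in J_e$ that $\pi$ maps to a
basis of $V_\pi$. Write $w_i=\varphi_i(b)$ with $\varphi_i$ a Capelli map of
type $(I,e)$, and define
\begin{equation}\label{eq:z}
z=\sum_{i=1}^m\varphi_i(w_1,\dots,w_{i-1},1,w_{i+1},\dots,w_m)\in I_e .
\end{equation}

We claim that $\rho(z)$ is a scalar matrix for every representation $\rho$. If
$\rho(I)=0$ or $\dim V_\rho<m$, then $\rho(z)=0$. Otherwise $\dim V_\rho=m$. Fix
a determinant $\Delta$ on $V_\rho$. By Lemma~\ref{lem:capelli}(c) there are
$v_i\in V_\rho$ with $\rho(\varphi_i(x))=\Delta(\rho(x))v_i$. In particular
$\rho(w_i)=\delta v_i$, where $\delta=\Delta(\rho(b))$. Cramer's rule with $u=1$
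gives
\[
\rho(z)=\delta^{m-1}\sum_{i=1}^m
\Delta(v_1,\dots,v_{i-1},1,v_{i+1},\dots,v_m)\,v_i
=\delta^{m-1}\Delta(v_1,\dots,v_m)\cdot1 ,
\]
which proves the claim. For $\rho=\pi$ the vectors $\delta v_i$ form a basis, so
this scalar is non-zero. Thus $z\neq0$.

Finally, let $a\in A$ be homogeneous. Since $z$ has degree $e$, the element
$za-az$ is homogeneous. Every representation kills it, so it is zero by
Lemma~\ref{lem:sep}. Hence $z\in C_e$.
\end{proof}

\begin{rem}
The proof that $\rho(z)$ is scalar uses only the degrees of the elements
involved. So take $I=A$, and replace the elements of $A$ that occur in $b$ and
in the $\varphi_i$ by variables of the same degrees. Then \eqref{eq:z} becomes a
$G$-graded central polynomial of degree $e$ for $A$.
\end{rem}

\subsection{The dimension of a homogeneous component}

\begin{prop}\label{prop:dim}
Suppose that $C_e$ is a field and that every non-zero graded ideal of $A$
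contains a non-zero element of $C_e$. Then $A$ is unital and $G$-simple, and
$\dim_{C_e}A_g\le d^2/4$ for all $g\in G$.
\end{prop}

\begin{proof}
Let $u$ be the identity of the field $C_e$. The graded ideal $\{a-ua:a\in A\}$
is annihilated by $u$, so it meets $C_e$ trivially and must be zero. Thus $u$ is
the identity of $A$. Every non-zero graded ideal contains an invertible element,
so $A$ is $G$-simple.

By Lemma~\ref{lem:sep}, $A$ has a representation $\pi$, and necessarily
$\pi(u)=1$. The homogeneous elements of $\ker\pi$ generate a proper graded
ideal, so $\pi$ is injective on each $A_h$. It follows that an element of $A_e$
with scalar image commutes with all homogeneous elements, and hence lies in
$C_e$.

Let $A_g\neq0$. Choose an $m$-tuple $b$ from $A_g$ that $\pi$ maps to a basis of
$V=\K\pi(A_g)=\K\pi(A^\sharp_g)$. Let $\Delta$ be the determinant on $V$ with
$\Delta(\pi(b))=1$. By Lemma~\ref{lem:capelli}, the graded ideal $J(b,A)$ is
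non-zero, hence equal to $A$. So $u=\varphi(b)$ for a Capelli map $\varphi$ of
type $(A,g)$. For every $m$-tuple $x$ from $A_g$, part (c) of that lemma gives
$\pi(\varphi(x))=\Delta(\pi(x))\cdot1$, and therefore $\varphi(x)\in C_e$. Now
for $a\in A_g$ we have
\[
a=\sum_{i=1}^m\varphi(b_1,\dots,b_{i-1},a,b_{i+1},\dots,b_m)\,b_i ,
\]
because both sides lie in $A_g$ and, by \eqref{eq:cramer}, have the same image
under $\pi$. Thus $\dim_{C_e}A_g\le m\le d^2/4$.
\end{proof}

\section{The $G$-graded Posner theorem}

\subsection{Torsion groups and finite supports}\label{sec:torsion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be a non-zero graded ideal. By Lemma~\ref{lem:sep} there is a
representation $\pi$ with $\pi(J)\neq0$. Lemma~\ref{lem:one}, applied to the
spaces $W_g=\K\pi(J_g)$, gives $1\in\K\pi(J_e)$. So $(**)$ holds, and the
theorem follows from Propositions \ref{prop:central} and \ref{prop:dim}.
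\end{proof}

\subsection{Arbitrary groups}\label{sec:general}

By the same two propositions, Theorem~\ref{thm:general} follows from the next
lemma. Step 3 of its proof adapts Amitsur's argument that a PI domain satisfies
the Ore condition \cite{Amitsur55}.

\begin{lem}
If $A$ is $G$-semiprime and $I_e\neq0$ for every non-zero graded ideal $I$, then
$(**)$ holds.
\end{lem}

\begin{proof}
Let $J$ be a non-zero graded ideal.

\emph{Step 1: the choice of $\pi$.}
The hypotheses let us choose non-zero $a_0,a_1,\dots\in A_e$ with $a_0\in J$ and
$a_{i+1}\in(a_i)^2$. Let $N$ be maximal among the graded ideals containing no
$a_i$. A representation of $A/N$ gives one of $A$, so we may replace $A$ by
$A/N$, and $J$ and the $a_i$ by their images. Now every non-zero graded ideal of
$A$ contains some $a_i$. By Lemma~\ref{lem:sep} there is a representation
$\pi:A\to M_n(\K)$ that kills no $a_i$. It is therefore injective on each $A_g$.

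\emph{Step 2: a smallest graded ideal.}
Form the \emph{external} direct sum $R=\bigoplus_gR_g$ of the spaces
$R_g=\K\pi(A_g)$. Matrix multiplication $R_g\times R_h\to R_{gh}$ makes it a
graded $\K$-algebra. It contains $A$ as a graded $\F$-subalgebra and is spanned
by $A$ over $\K$, so it satisfies the multilinear identities of $A$.

Every non-zero graded ideal $L$ of the $\K$-algebra $R$ contains some $a_i$. To
see this, take $0\ne v\in L_g$ and write $v=\sum_{j=1}^m\lambda_jb_j$, where the
$b_j\in A_g$ are $\K$-independent and $\lambda_1\neq0$. Then
\[
c_m(v,b_2,\dots,b_m;y)=\lambda_1c_m(b;y)
\]
for all $y$. So $L$ contains $J(b,A)$, which is a non-zero graded ideal of $A$
by Lemma~\ref{lem:capelli}.

The ideals of $R$ generated by $a_0,a_1,\dots$ form a descending chain. Each is
generated by its intersection with the finite dimensional space $R_e$, so the
chain stabilizes, say at $W$. Then $W$ is a non-zero graded ideal contained in
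every non-zero graded ideal of $R$, and $W^2=W$ because $a_{i+1}\in(a_i)^2$.

In particular $W\subseteq\K J$, so $W_e\subseteq\K\pi(J_e)$. Inside $M_n(\K)$
the spaces $W_g$ add up to a non-zero ideal, hence to $M_n(\K)$. By
Lemma~\ref{lem:one} it remains to check $(*)$ for them. We may do so in $R$,
since a homogeneous element is nilpotent in $R$ exactly when it is nilpotent as
a matrix.

\emph{Step 3: condition $(*)$.}
Let $x\in W_g$ be non-nilpotent. Consider the non-zero multilinear polynomials
$f(X_1,\dots,X_s)$ over $\K$, with $s\ge1$, for which there is a $k\geq1$ such
that
\[
f(u_1,\dots,u_s)\,x^k=0\qquad\text{for all }u_1,\dots,u_s\in x^kW .
\]
They exist because $R$ is PI. Choose one with $s$ least, and fix its $k$. Since
$x^{2k+1}\neq0$, we have $s\geq2$. Write $f=\sum_iX_if_i$, numbering the
variables so that $f_1\neq0$. By minimality there are
$u_2,\dots,u_s\in x^{k+1}W$ with
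\[
t=f_1(u_2,\dots,u_s)\,x^{k+1}\neq0 .
\]
For any $u_1\in x^kW$, the equation $f(u_1,\dots,u_s)x^{k+1}=0$ gives
$u_1t\in\sum_{i\geq2}u_iR\subseteq x^{k+1}W$. Hence
\[
L=\{r\in R:\ x^kWr\subseteq x^{k+1}W\}
\]
is non-zero. It is an ideal because $WR\subseteq W$, and it is graded because
$x^kW$ and $x^{k+1}W$ are graded subspaces. So $W\subseteq L$, and
$x^kW=x^kW^2\subseteq x^{k+1}W$. Therefore
\[
x^{k+1}\in x^kW\subseteq x^{k+1}W\subseteq x^{k+2}W .
\]
Comparing degrees, $x^{k+1}=x^{k+1}(xy)$ for some $y\in W_{g^{-1}}$. As
$x^{k+1}\neq0$, the element $xy$ is not nilpotent.
\end{proof}

\section{A consequence for $G$-prime algebras}

Recall that $A\ne0$ is \emph{$G$-prime} if the product of two non-zero graded
ideals is always non-zero. The following is the corrected form of the statement
in the abstract of \cite{Karasik}.

\begin{cor}
Let $A$ be a $G$-prime algebra satisfying the hypotheses of
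Theorem~\ref{thm:main} or of Theorem~\ref{thm:general}, and let
$S=C_e\setminus\{0\}$. Then $A$ embeds in $Q=S^{-1}A$, and $Q$ is $G$-simple.
The central elements of degree $e$ in $Q$ form the field $E=S^{-1}C_e$, and
$\dim_EQ_g\le d^2/4$ for all $g$. In particular, $Q$ is finite dimensional over
$E$ if and only if $A$ has finite support.
\end{cor}

\begin{proof}
The set $S$ is non-empty because it meets every non-zero graded ideal. The
annihilator of $s\in S$ is a graded ideal whose product with $(s)$ is zero, so
it vanishes. Hence $S$ is multiplicatively closed and $A\subseteq Q$. The graded
algebra $Q$ has the same support and the same multilinear identities as $A$. A
fraction $s^{-1}a$ is central of degree $e$ exactly when $a\in C_e$, so these
fractions form the field $E$. A non-zero graded ideal of $Q$ meets $A$ in a
non-zero graded ideal, and hence meets $S$. Now apply
Proposition~\ref{prop:dim} to $Q$.
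\end{proof}

\end{document}
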